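\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A polynomial-time approximation scheme for the second-order phase unwrapping problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Undersampled phase patterns can be unwrapped by minimizing the sum of the squared second differences of the phase. Stramaglia, Refice and Guerriero treated this problem as a spin-$L$ system and applied Mean-Field Annealing, which needs $L$ as an input and has no performance guarantee. We give a deterministic algorithm that, for every pattern of $N$ pixels, finds a consistent unwrapping whose energy is within a factor $1+\eps$ of the minimum, in time $N^{O(1/\eps)}$. It assumes nothing about the noise or the degree of undersampling. We also compute an exact ground state in time $2^{O(\sqrt N)}$. Explicit patterns show that the problem is strongly NP-hard and that, under standard complexity hypotheses, neither the exponent $\sqrt N$ nor the power of $1/\eps$ can be lowered.
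\end{abstract}

\section{Introduction}

Radar interferometers, magnetic resonance scanners and many optical instruments measure a phase only up to a whole number of cycles. Phase unwrapping (PU) is the task of restoring these integers on a two-dimensional grid~\cite{GP}. The data do not determine them, so one chooses a cost that expresses what is known about the surface and looks for the integers that minimize it.

When the cost depends on first differences, the complexity of this minimization is well understood. Convex costs are minimized exactly by network flows or graph cuts~\cite{Flynn,Cost,BV}. Minimizing the number of discontinuities is NP-hard~\cite{CZ}, and a factor-two approximation is known~\cite{BY}. All these costs penalize slope, and so they favour the wrong answer on a smooth surface that rises by more than half a cycle per pixel.

A cost built from second differences does not have this defect. Following work on simulated annealing~\cite{G98} and on a spin-1 mean-field method~\cite{S99}, Stramaglia, Refice and Guerriero~\cite{SRG} wrote the quadratic second-order problem as a constrained spin-$L$ system. They applied Mean-Field Annealing (MFA) and obtained good results on synthetic surfaces. Their method gives no bound on the distance from the ground-state energy, and they left the choice of $L$ open.

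Later work on undersampled or noisy data assumes something about the signal. Higher-order differences can be unwrapped when they are small enough~\cite{BKR,GK}, and recovery theorems are known for Lipschitz functions in random noise~\cite{FT} and for the Gaussian free field~\cite{GS}. These results do not bound the second-order cost on a general pattern. That problem is a closest vector problem in a lattice of rank about $N$, the number of pixels. General lattice methods solve it in time $2^{O(N)}$~\cite{MV}, and for general lattices no constant-factor approximation exists in polynomial time unless $\mathrm{P}=\mathrm{NP}$~\cite{DKRS}. To our knowledge, neither a constant-factor algorithm nor a hardness result was known for the cost of~\cite{SRG}.

In this paper we give a polynomial-time approximation scheme for that cost. It is valid for all data and does not use $L$. We also give a subexponential exact algorithm, and lower bounds for both.

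The framework is recursive dissection with dynamic programming, due to Arora~\cite{Arora} and Mitchell~\cite{Mitchell}. Our way of charging short gaps along a cut is adapted from Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW}. The new difficulty is that the field on a cut consists of unbounded integers. Smoothing it and then rounding would cost energy in proportion to the area affected, which can far exceed the optimum. The main step is an integer-valued modification whose cost is controlled by the energy already present.

Section~\ref{sec:pu} states the problem and the results. Section~\ref{sec:alg} describes the algorithms, and Section~\ref{sec:hard} constructs the hard patterns. Section~\ref{sec:concl} gives conclusions. The modification along a cut is constructed in Appendix~\ref{app}.

\section{Phase Unwrapping Problem}\label{sec:pu}

We measure phases in cycles. The data are a rational field $g$ with values in $[-\frac12,\frac12)$ on the grid $\Lambda=\{1,\dots,n\}^2$, and $N=n^2$. Let $\mathbf A$ be the wrapped gradient of $g$. In~\cite{SRG} the unknown is an integer vector field $\mathbf k$ such that $\mathbf A+\mathbf k$ has zero curl, and the phase $f$ satisfies $\nabla f=\mathbf A+\mathbf k$. A curl-free integer field on a rectangle is the gradient of an integer function. The consistent fields therefore correspond, up to a constant, to the surfaces $f=g+h$ with $h:\Lambda\to\Z$. We work with $h$, so consistency is automatic.

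The second differences of a function $w$ are
\begin{align*}
D_{xx}w(x,y)&=w(x+1,y)-2w(x,y)+w(x-1,y),\\
D_{yy}w(x,y)&=w(x,y+1)-2w(x,y)+w(x,y-1),\\
D_{xy}w(x,y)&=w(x+1,y+1)-w(x+1,y)-w(x,y+1)+w(x,y).
\end{align*}
Each involves a set $\tau$ of three or four sites, called a \emph{stencil}, and is written $D_\tau w$. The four-site stencils, or \emph{plaquettes}, are listed twice. Let $\norm{Dw}_B^2$ be the sum of $(D_\tau w)^2$ over the stencils contained in $B$. We omit $B$ when it is the whole domain of $w$. The cost of~\cite{SRG} and its ground-state value are
\begin{equation}
R[h]=\norm{D(g+h)}^2,\qquad R_*=\min_{h:\Lambda\to\Z}R[h].
\end{equation}
Since $|D_\tau g|\le2$, we have $R_*\le R[0]\le16N$. Throughout, $C$ denotes an absolute constant that may change from line to line. Running times omit a factor polynomial in the length of the data.

\begin{theorem}\label{th:ptas}
A deterministic algorithm, given $g$ and $0<\eps\le1$, finds $h:\Lambda\to\Z$ with $R[h]\le(1+\eps)R_*$ in time $N^{O(1/\eps)}$.
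\end{theorem}

\begin{theorem}\label{th:exact}
A minimizer of $R$ can be found in time $2^{O(\sqrt N)}$.
\end{theorem}

\begin{theorem}\label{th:hard}
Computing $R_*$ is strongly NP-hard. Under the Exponential Time Hypothesis (ETH), it cannot be done in time $2^{o(\sqrt N)}$. Under Gap-ETH, no $(1+\eps)$-approximation scheme runs in time $2^{o(1/\eps)}N^{O(1)}$, or in time $N^{O(\eps^{-a})}$ with $a<1$.
\end{theorem}

The spin-$L$ model restricts the components of $\mathbf k$ to $\{-L,\dots,L\}$, which can only raise the minimum. Thus the field of Theorem~\ref{th:ptas} has at most $1+\eps$ times the ground-state energy of \emph{every} spin-$L$ model, and a sufficient $L$ can be read from the output.

There is also a consequence for reconstruction. If the true phase is $g+h_{\rm true}$, the triangle inequality gives $\norm{D(h-h_{\rm true})}^2\le6R[h_{\rm true}]$. Hence at most $6R[h_{\rm true}]$ second differences of the output are wrong, however steep the surface is.

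We use three elementary facts. First, an integer sequence has $\ell^1$ norm at most its squared $\ell^2$ norm. Second, at most $2^{2p+q}$ integer sequences have length $p$ and $\ell^1$ norm at most $q$. Third, call three sites $(x,y),(x+1,y),(x,y+1)$ an \emph{anchor}. On a rectangle with sides between $2$ and $\ell$, summing differences twice gives
\begin{equation}\label{eq:anchor}
\max|w|\le C\ell^2\max_\tau|D_\tau w|\qquad\text{if $w$ vanishes on an anchor.}
\end{equation}
Adding an integer affine function to $h$ does not change $R$. We may therefore make $h$ vanish on the anchor at the corner of $\Lambda$.

\section{The algorithm}\label{sec:alg}

Side lengths of rectangles count sites. A horizontal \emph{cut} of a rectangle $B$ is a strip $Y$ of two adjacent rows of $B$. It splits $B$ into two rectangles $B'$ and $B''$ with $B'\cap B''=Y$. Vertical cuts are defined in the same way. Every stencil in $B$ lies in $B'$ or in $B''$, so
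\begin{equation}\label{eq:split}
\norm{Dw}_B^2=\norm{Dw}_{B'}^2+\norm{Dw}_{B''}^2-\norm{Dw}_Y^2 .
\end{equation}
Once the field is fixed on $Y$, the two halves are independent. The \emph{sides} of $B$ are its four outermost strips of width two, and the rest of $B$ is its \emph{interior}. A stencil that meets the interior lies in $B$.

We begin with an exact method, in the manner of separator algorithms~\cite{LT}.

\begin{proposition}\label{pr:exact}
Let $B$ be a rectangle with sides between $2$ and $\ell$, and let $u$ be a rational function on $B$. Prescribe integer values on a set $\Omega\subset B$ that contains an anchor. Then $\norm{D(u+w)}_B^2$ can be minimized over the integer functions $w$ with these values in time $2^{O(\ell)}$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the longer side. Compute the real minimizer $w_{\mathbb R}$ by linear algebra, and round it to an integer function $w_0$. The cost of any $w$ with the prescribed values exceeds that of $w_{\mathbb R}$ by exactly $\norm{D(w-w_{\mathbb R})}^2$. An integer minimizer $w$ therefore satisfies
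\[
\norm{D(w-w_0)}\le2\norm{D(w_0-w_{\mathbb R})}\le C\lambda ,
\]
and $|w-w_0|\le C\lambda^3$ by~\eqref{eq:anchor}. If $\lambda\le12$, this leaves a bounded number of candidates.

Otherwise, at least $\lambda/4$ cuts divide the longer side into parts of length at most $3\lambda/4$. One of them has $\norm{D(w-w_0)}_Y^2\le C\lambda$. On $Y$, the function $w-w_0$ is determined by three of its values and by its second differences. These differences form an integer sequence of length and $\ell^1$ norm $O(\lambda)$, so there are $2^{O(\lambda)}$ possibilities.

Try all these cuts and all the possibilities that agree with the values on $\Omega$. For each, solve the two halves recursively, with $Y$ added to $\Omega$. The longer side shrinks by a factor $3/4$ every two steps. The exponents thus form a geometric series, and the recursion has size $2^{O(\ell)}$. All numbers keep polynomial length, since the depth is $O(\log\ell)$ and each step enlarges the prescribed values by at most a polynomial factor.
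\end{proof}

Taking $B=\Lambda$ and $u=g$ proves Theorem~\ref{th:exact}.

For polynomial time, the field on a long cut must come from a much shorter list. Fix
\begin{equation}\label{eq:par}
m=\lceil C_1\eps^{-1}\log n\rceil,\qquad r=\lceil C_1\eps^{-1}\rceil,
\end{equation}
where $C_1$ is a sufficiently large absolute constant. If $n\le m$, Proposition~\ref{pr:exact} already proves Theorem~\ref{th:ptas}. We assume from now on that $n>m$.

For an integer function $w$ and a pair of rows $y,y+1$, consider the two sequences
\begin{equation}\label{eq:seq}
x\mapsto D_{xy}w(x-1,y),\qquad x\mapsto D_{xx}w(x,y)-D_{xy}w(x-1,y).
\end{equation}
A \emph{gap} is an interval between consecutive nonzero entries of one of them. At scale $\ell$, a gap is \emph{short} if its length is at most $\ell/r$. For a cut $Y$ in these rows, let $\Gamma_Y$ be the total length of the short gaps that lie in $Y$. Vertical cuts are treated symmetrically. The following lemma is proved in Appendix~\ref{app}.

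\begin{lemma}\label{le:cut}
Let $m\le\ell\le n$ and $s=\lceil\ell/m\rceil$. Let $B\subset\Lambda$ have sides between $0.3\ell$ and $\ell$, and let $Y$ be a cut at distance at least $\ell/4$ from the two edges of $B$ parallel to it. There is a list of $2^{O(m)}n^{O(r)}$ integer functions on $Y$, computable in time of the same form from $Y,\ell,n,m,r$, with the following property.

For every integer function $w$ with $|w|\le n^4$ there is an integer function $z$ such that:
\begin{enumerate}
\item $z$ is supported in the interior of $B$, within distance $Cs$ of $Y$;
\item the restriction of $w-z$ to $Y$ is in the list;
\item $\norm{Dz}^2\le C\bigl(s\norm{Dw}_Y^2+\Gamma_Y\bigr)$.
\end{enumerate}
\end{lemma}

We use the scales $\ell=(3/4)^jn$. A \emph{word} on a strip is the restriction of a listed function from any cut containing that strip, at any of these scales. By~\eqref{eq:par}, each strip has $n^{O(1/\eps)}$ words. Call an integer function \emph{simple} if $\Lambda$ can be split recursively into rectangles with sides between $4$ and $m$, in such a way that the function is a word on every cut used.

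The ground state itself need not be close to a simple function. What we show is that any current solution can be improved by adding one.

\begin{proposition}\label{pr:str}
If $R[h]\le R[0]$, there is a simple function $w$ with
\begin{equation}\label{eq:contract}
R[h+w]\le R_*+\frac{\eps}{4}R[h].
\end{equation}
\end{proposition}

\begin{proof}
Start from $w=h_*-h$, where $h_*$ is a ground state chosen so that $w$ vanishes on the corner anchor. Put
\[
Q(w)=R[h+w]+\norm{Dw}^2 .
\]
Initially $Q\le R_*+2(R_*+R[h])\le5R[h]$. We build the dissection from large scales to small ones, modifying $w$ as we go.

\emph{The dissection.} At the start of the round at scale $\ell>m$, all rectangles have sides in $[0.3\ell,\ell]$. The round has two stages. In the horizontal stage, each rectangle of height greater than $3\ell/4$ is cut so that its lower part has between $0.3\ell$ and $0.45\ell$ rows. There are at least $\ell/10$ such cuts, and both parts have height in $[0.3\ell,0.75\ell]$. The vertical stage does the same for widths. We stop when $\ell\le m$, after $p=O(\log n)$ stages.

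At every stage, each site lies in a bounded number of rectangles. The interior of a rectangle is disjoint from the other rectangles and from all earlier cuts. For each new cut we replace $w$ by the function $w-z$ of Lemma~\ref{le:cut}. This leaves the earlier cuts and the corner anchor unchanged, so the final $w$ is simple.

\emph{A potential for the gaps.} Define
\[
P_t(w)=\sum(1-\gamma/t)_+ ,
\]
where the sum runs over the lengths $\gamma$ of all gaps in all the sequences~\eqref{eq:seq}. Changing one entry of a sequence changes $P_t$ by at most $2$. By integrality,
\begin{equation}\label{eq:lip}
0\le P_t(w)\le C\norm{Dw}^2,\qquad P_t(w-z)\le P_t(w)+C\norm{Dz}^2 .
\end{equation}
In the horizontal stage at scale $\ell$, we first lower $t$ from $4\ell/(3r)$ to $\ell/r$. No term increases, and a short gap loses exactly $\gamma r/(4\ell)$. The total decrease $\delta$ thus satisfies
\begin{equation}\label{eq:drop}
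\frac1\ell\sum_{\text{short gaps}}\gamma\le\frac{4\delta}{r}.
\end{equation}
The new value of $t$ is the starting value for the next round. Let $\Phi$ be the sum of $Q$, this potential and its vertical counterpart. Its initial value satisfies $\Phi_0\le CR[h]$.

\emph{The cost of one stage.} For a candidate cut $Y$ of $B$, put
\[
X_Y=Q_Y+s\norm{Dw}_Y^2+\Gamma_Y .
\]
Here $Q_Y$ is the contribution to $Q$ of the stencils in $B$ that meet the region allowed for $z$ in Lemma~\ref{le:cut}. In each rectangle, choose the candidate with the smallest $X_Y$.

A stencil contributes to $Q_Y$ for $O(s)$ candidates and lies in at most two of them. A gap belongs to at most one candidate. We average over the candidates and sum over the rectangles. Using $s\le2\ell/m$ and~\eqref{eq:drop}, we obtain
\begin{equation}\label{eq:X}
X:=\sum_{\text{chosen }Y}X_Y\le C\Bigl(\frac Qm+\frac\delta r\Bigr).
\end{equation}
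Modifications in different rectangles affect different stencils. Apply $(a-b)^2-a^2\le a^2+2b^2$ on these stencils, together with Lemma~\ref{le:cut} and~\eqref{eq:lip}. This shows that $R[h+w]$, $Q$ and the two potentials each increase by at most $CX$. Since $r$ is large,
\[
\Phi_{\rm new}\le(1+C/m)\,\Phi-\delta/2 .
\]

\emph{Summation.} By~\eqref{eq:par} we have $m\ge Cp$. Hence $\Phi\le3\Phi_0$ at all stages, and the decreases $\delta$ sum to at most $8\Phi_0$. In particular $\norm{Dw}^2\le CN$ throughout. By~\eqref{eq:anchor}, $|w|\le Cn^3\le n^4$, which justifies each successive use of Lemma~\ref{le:cut}.

Summing~\eqref{eq:X} over the stages, the total increase of $R[h+w]$ from its initial value $R_*$ is at most
\[
C\Bigl(\frac pm+\frac1r\Bigr)\Phi_0\le\frac\eps4R[h]
\]
when $C_1$ is large enough.
\end{proof}

A function at least as good as every simple one is found by dynamic programming. A side of a rectangle is \emph{inner} if it does not run along the boundary of $\Lambda$. A \emph{state} is a rectangle $B$ with sides at least $4$, together with a word on each inner side. The words must agree where they overlap.

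The complete algorithm starts from $h=0$ and proceeds as follows.
\begin{enumerate}
\item \textbf{Solve} every state whose rectangle has both sides at most $m$. That is, use Proposition~\ref{pr:exact} to minimize $\norm{D(g+h+w)}_B^2$ with the given words, and store the minimizer.
\item \textbf{Combine} the stored functions, in order of increasing area. For each remaining state, try every cut into two smaller rectangles with sides at least $4$, and every word on that cut that agrees with the inner sides. Join the functions stored for the two halves, if both exist, and store the best result.
\item \textbf{Replace} $h$ by $h+w$, where $w$ is stored for $B=\Lambda$, if this lowers $R$. Make $h$ vanish on the corner anchor.
\item \textbf{Repeat} steps 1--3 until they have been performed $\lceil\log_4(256N/\eps)\rceil$ times.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:ptas}]
There are $n^{O(1/\eps)}$ states and choices per state. Each problem in step 1 takes time $2^{O(m)}=n^{O(1/\eps)}$. The field $h$ stays polynomially bounded by~\eqref{eq:anchor}. This gives the running time.

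Fix a simple function and its dissection. Restrictions of words are words, so this function defines a state on each rectangle of the dissection. By~\eqref{eq:split} and induction on the area, the function stored for that state costs no more on the rectangle than the simple function does. Each pass therefore achieves~\eqref{eq:contract}. After the last pass,
\[
R[h]\le\frac{R_*}{1-\eps/4}+\frac{\eps}{16}\le\Bigl(1+\frac\eps3\Bigr)R_*+\frac{\eps}{16}.
\]
If $R_*\ge1/8$, this is at most $(1+\eps)R_*$. If $R_*<1/8$, then $R[h]$ and $R_*$ are both below $1/4$, so $\norm{D(h-h_*)}<1$. The entries of $D(h-h_*)$ are integers, so they vanish and $h$ is a ground state.
\end{proof}

\section{Hard phase patterns}\label{sec:hard}

We prove Theorem~\ref{th:hard} by constructing a pattern whose ground-state energy encodes the independence number $\alpha$ of a given graph. Each vertex is represented by a step of one cycle along a closed curve. Two such steps interfere exactly when their vertices are adjacent.

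Assume that the graph has no isolated vertices. Give each vertex $v$ the coordinates $x_{v,i}$ and $y_{v,i}$, with $i$ taken modulo $2\deg v$, as follows.
\begin{itemize}
\item The $y_{v,i}$ are distinct multiples of $4$. Those with even $i$ lie below a fixed row $\bar y$, and those with odd $i$ lie above it.
\item For each edge $e=\{u,v\}$, take an unused odd index $i$ of $u$ and an unused even index $j$ of $v$. Set $x_{u,i}=t_e$ and $x_{v,j}=t_e+1$. The $t_e$ and all remaining $x_{v,i}$ are distinct multiples of $8$.
\end{itemize}
All coordinates fit in $[8,n-8]$ with $n$ linear in the number of edges. Let $\Theta(t)=1$ for $t\ge1$ and $\Theta(t)=0$ otherwise, and define
\begin{align}
w_v(x,y)&=\sum_i\Theta(x-x_{v,i})\bigl[\Theta(y-y_{v,i})-\Theta(y-y_{v,i-1})\bigr]\nonumber\\
&=\sum_i\bigl[\Theta(x-x_{v,i})-\Theta(x-x_{v,i+1})\bigr]\Theta(y-y_{v,i}).\label{eq:wv}
\end{align}
This function vanishes near the boundary of $\Lambda$.

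The difference $D_{xy}w_v$ equals $+1$ at the plaquettes $(x_{v,i},y_{v,i})$, equals $-1$ at the plaquettes $(x_{v,i},y_{v,i-1})$, and vanishes elsewhere. We call these plaquettes the \emph{corners} of $v$. A row or column of plaquettes contains either no corner, or two corners of one vertex with opposite signs. These rows and columns link the corners of $v$ into a cycle.

By~\eqref{eq:wv}, every $D_\tau w_v$ lies in $\{0,\pm1\}$. Two different vertices give nonzero values on the same stencil only when they are joined by an edge $e$ and the stencil is horizontal and centred in column $t_e+1$. Both values are then $+1$. We may thus define $c_\tau$ as the common nonzero value of the $D_\tau w_v$, with $c_\tau=0$ if there is none. Let $\tau_v$ be one copy of the plaquette $(x_{v,0},y_{v,0})$, and put
\begin{equation}
W[h]=\sum_\tau D_\tau h\,(D_\tau h-c_\tau),\qquad \Psi[h]=\sum_vD_{\tau_v}h .
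\end{equation}
For integer $h$, each term of $W$ is a nonnegative integer. We call $\tau$ \emph{violated} if its term is positive, that is, if $D_\tau h\notin\{0,c_\tau\}$. If $U$ is an independent set, then $h=\sum_{v\in U}w_v$ has $W=0$ and $\Psi=|U|$.

\begin{lemma}\label{le:rigid}
There is an absolute integer constant $C_0$ such that $\Psi[h]\le\alpha+C_0W[h]$ for every integer function $h$.
\end{lemma}

\begin{proof}
Call $v$ \emph{good} if no violated stencil meets a row within distance $2$ of some $y_{v,i}$ or a column within distance $2$ of some $x_{v,i}$. One stencil affects a bounded number of vertices, so at most $CW[h]$ vertices are not good.

Let $v$ be good and let $y=y_{v,i}$. Telescoping gives
\[
\sum_x\bigl[D_{xy}h(x,y)-D_{xy}h(x,y-1)\bigr]=D_{yy}h(n,y)-D_{yy}h(1,y).
\]
None of these stencils is violated, and $c_\tau=0$ on all of them except the two corners in row $y$. The values at those corners therefore sum to zero. So either both equal $c_\tau$, or both vanish. The same argument applies to column $x_{v,i}$, compared with an adjacent column that has no corners. Going round the cycle, either $D_\tau h=c_\tau$ at all corners of $v$, or $D_\tau h=0$ at all of them. In the first case we say that $v$ is \emph{on}.

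Suppose that both ends of an edge $e$ are good and on, and let $t=t_e$. Below row $\bar y$, column $t+1$ has one corner, of sign $+1$, and column $t$ has one corner, of sign $-1$. Also $D_{xx}h(t+1,1)=0$. Hence
\[
D_{xx}h(t+1,\bar y)=\sum_{y<\bar y}\bigl[D_{xy}h(t+1,y)-D_{xy}h(t,y)\bigr]=2 .
\]
This stencil is violated, a contradiction. The good vertices that are on thus form an independent set, and the good vertices contribute at most $\alpha$ to $\Psi$.

For any other vertex, the integer $j=D_{\tau_v}h$ satisfies $j\le1+j(j-1)$, and $j(j-1)$ is a term of $W$. These vertices contribute at most $CW+W$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
By Lemma~\ref{le:rigid} and the example before it, the minimum of $W-\Psi/C_0$ is $-\alpha/C_0$. Let $b_\tau=c_\tau+1/C_0$ on the stencils $\tau_v$, and $b_\tau=c_\tau$ elsewhere. Compute in polynomial time a rational minimizer $\hat g$ of $\norm{D\hat g+b/2}^2$. The normal equations give $2\langle D\hat g,Dh\rangle=-\langle b,Dh\rangle$ for all $h$. Hence
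\[
\norm{D(\hat g+h)}^2=\norm{D\hat g}^2+W[h]-\Psi[h]/C_0 .
\]
For the wrapped version of $\hat g$, therefore,
\begin{equation}\label{eq:alpha}
R_*=\norm{D\hat g}^2-\alpha/C_0 .
\end{equation}

Now round $\hat g$ to multiples of $n^{-3}$ before wrapping. This changes $\sqrt{R_*}$ by at most $Cn^{-2}$. Since $\sqrt{R_*}\le4n$, it changes $R_*$ by at most $C/n$. For large $n$, the value of $\alpha$ can still be read from~\eqref{eq:alpha}. This proves strong NP-hardness.

Under ETH, $\alpha$ cannot be computed in time subexponential in the number of vertices plus edges~\cite{IPZ}. As $n$ is linear in that number, time $2^{o(n)}$ is excluded.

Gap-ETH~\cite{Dinur,MR} asserts that, for some $\eta>0$, exponential time is needed to distinguish satisfiable 3-CNF formulas with linearly many clauses from those in which every assignment fails a fraction $\eta$ of the clauses. The linear-size reductions of~\cite{PY} then give $\eta'>0$ such that, on graphs of bounded degree with $V$ vertices, $\alpha$ cannot be estimated within $\eta'V$ in time $2^{o(V)}$.

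For such graphs $n=\Theta(V)$ and $R_*\le16n^2$. By~\eqref{eq:alpha}, a $(1+\eps)$-approximation gives such an estimate when $\eps$ is a small constant times $1/n$. Either running time in the theorem would then be $2^{o(V)}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The second-order cost of~\cite{SRG} is NP-hard to minimize exactly. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time annealing schedule can therefore reach its ground state on all patterns. The minimum can nevertheless be approached within any fixed relative error in polynomial time, for arbitrary noise and undersampling, and without choosing $L$.

These are worst-case results. The constants are large, we have run no experiments, and we do not claim that the scheme is faster than MFA in practice. The lower bounds concern unrestricted corrections and do not settle the case of a fixed small $L$. It also remains open whether the running time $N^{O(1/\eps)}$ can be reduced to $2^{O(1/\eps)}N^{O(1)}$.

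\appendix
\section{Appendix: Simplification of the field along a cut}\label{app}

For a function $F$ on $\Z$, write $F''(t)=F(t+1)-2F(t)+F(t-1)$. The \emph{ramp} $\rho_t(x)=(x-t)_+$ has second difference $1$ at its \emph{knot} $t$ and $0$ elsewhere. If $F''$ has finite support, then $F$ is an affine function plus $\sum_tF''(t)\rho_t$.

The first lemma extends an integer profile into the plane with compact support. Randomness is used only to prove that the extension exists.

\begin{lemma}\label{le:bump}
Let $\sigma\ge1$ be an integer. Let $e:\Z\to\Z$ have finite support, with $e''$ supported in $[0,\sigma]$. There is $v:\Z^2\to\Z$, supported in $[-\sigma,2\sigma]\times[-4\sigma,4\sigma]$, such that
\[
v(x,0)=v(x,1)=e(x),\qquad \norm{Dv}^2\le C\sigma\norm{e''}^2 .
\]
\end{lemma}

\begin{proof}
Since $e$ vanishes on both sides, $\sum e''(t)=\sum te''(t)=0$. We can therefore write
\[
e=\sum_{i=1}^M(\rho_{p_i}-\rho_{q_i}),\qquad 2M=\norm{e''}_1,\qquad\sum_i(q_i-p_i)=0,
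\]
where each $t$ occurs exactly $|e''(t)|$ times among the knots. Order the terms so that the partial sums $S_i$ of the numbers $q_i-p_i$ stay in $[-\sigma,\sigma]$. To do so, take a nonpositive term when the current sum is nonnegative, and a positive term otherwise.

Choose independently $t_0,\dots,t_M$ uniform in $\{0,\dots,\sigma-1\}$ and $T_1,\dots,T_M$ uniform in $\{3\sigma+1,\dots,4\sigma\}$. Put
\[
c_i=\rho_{t_i}-\rho_{t_i+S_i},\qquad b_i=\rho_{p_i}-\rho_{q_i}-c_i+c_{i-1}.
\]
As $S_0=S_M=0$, we have $\sum b_i=e$. Each $b_i$ is supported in $[-\sigma,2\sigma]$, satisfies $|b_i|\le3\sigma$, and has slope at most $3$ in absolute value. Define
\[
\theta_i(y)=(T_i-|y|)_+,\qquad v_i(x,y)=\max\bigl\{-\theta_i(y),\,\min\{b_i(x),\theta_i(y)\}\bigr\},
\]
and $v=\sum_iv_i$. This function has the required support and the required values on rows $0$ and $1$. Moreover $|D_\tau v_i|\le6$.

Fix a stencil $\tau$ and a site $(x,y)$ in it. We claim that $D_\tau v_i=0$ if the following three conditions hold:
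\begin{enumerate}
\item[(a)] none of the six knots of $b_i$ is within distance $2$ of $x$;
\item[(b)] $\bigl|T_i-|y|\bigr|>2$;
\item[(c)] $\bigl||b_i(x)|-T_i+|y|\bigr|>8$.
\end{enumerate}
By (b), $\theta_i$ is either zero on all of $\tau$, in which case so is $v_i$, or positive on all of $\tau$. In the second case, (c) shows that $|b_i|-\theta_i$ has constant sign on $\tau$. If the sign is negative, then $v_i=b_i$, which is affine on $\tau$ by (a). If it is positive, then $|b_i(x)|>8$, so $b_i$ has constant sign on $\tau$. Also $\theta_i<3\sigma$ there, so $\tau$ avoids row $0$. Then $v_i=\pm\theta_i$ is affine on $\tau$. This proves the claim.

Let $\xi_i$ indicate that (b) fails, or (c) fails, or one of the four random knots of $b_i$ is within distance $2$ of $x$. Then $\mathbb E\xi_i\le C/\sigma$, and $\xi_i$ and $\xi_j$ are independent when $|i-j|\ge2$. Consequently
\[
|D_\tau v|\le6\sum_{|t-x|\le2}|e''(t)|+6\sum_i\xi_i,\qquad
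\mathbb E\Bigl(\sum_i\xi_i\Bigr)^2\le C\Bigl(\frac M\sigma+\frac{M^2}{\sigma^2}\Bigr).
\]
Summing over the $O(\sigma^2)$ stencils that meet the supporting box gives
\[
\mathbb E\norm{Dv}^2\le C\bigl(\sigma\norm{e''}^2+\sigma M+M^2\bigr).
\]
Finally, $M\le\norm{e''}^2$ and $M^2\le(\sigma+1)\norm{e''}^2$. Some outcome therefore satisfies the stated bound.
\end{proof}

The second lemma replaces a profile by one with a short description. Rounding the tangents and recording their increments is the classical way to bound metric entropy~\cite{KT}. Here the replacement must also be integer-valued, and it must be exact on long gaps. The parameters $\ell,m,r,s$ are those of Lemma~\ref{le:cut}.

\begin{lemma}\label{le:code}
There is a list of $2^{O(m)}n^{O(r)}$ functions, computable in time of the same form, with the following property. Let $F:\Z\to\Z$ have $F''$ supported in $[0,\ell-1]$ and $|F|\le n^6$ on $[-1,\ell]$. Let $\Gamma$ be the total length of the short gaps of $F''$. Then there are $\tilde F$ in the list and $v:\Z^2\to\Z$ such that
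\[
v(x,0)=v(x,1)=F(x)-\tilde F(x),\qquad\norm{Dv}^2\le C\bigl(s\norm{F''}^2+\Gamma\bigr).
\]
The support of $v$ is within distance $Cs$ of the convex hull of $(\operatorname{supp}F'')\times\{0\}$.
\end{lemma}

\begin{proof}
Use the cells $I_j=[js,(j+1)s)$ for $0\le j<J=\lceil\ell/s\rceil$, and note that $J\le m$. Put
\[
M_j=\sum_{t\in I_j}|F''(t)|,\qquad\mu_j=\sum_{t\in I_j}F''(t)^2,
\]
and let $M$ and $\mu$ be their sums over $j$. Then $M_j\le\mu_j$, $M_j^2\le s\mu_j$ and $M^2\le\ell\mu$. The \emph{size at $j$} of an affine function $a$ is the larger of its absolute slope and $|a(js)|/s$.

\emph{Transitions.} For an integer affine function $a$ of slope $p$, we define a function that vanishes for $x\le js$ and equals $a$ for $x\ge(j+2)s$. With $t_i=js+(i\bmod s)$, set
\[
Z_j[a]=\sgn(p)\sum_{i=1}^{|p|}\rho_{t_i}
+\sgn(\beta)\Bigl(\rho_{js}-\rho_{js+d}+\sum_{i=1}^q(\rho_{t_i}-\rho_{t_i+s})\Bigr).
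\]
Here $\beta$ is the constant by which $a$ exceeds the first term far to the right, and $|\beta|=qs+d$ with $0\le d<s$. In particular $Z_j[0]=0$.

If $a$ has size at most $\kappa$ at $j$, with $\kappa\ge1$, then $|\beta|\le2\kappa s$. At most $7\kappa$ ramps occur, and each knot is used at most $C(1+\kappa/s)$ times. Hence
\begin{equation}\label{eq:Z}
\norm{Z_j[a]''}^2\le C(\kappa+\kappa^2/s).
\end{equation}

\emph{Rounding.} Let $a_0$ be the affine function that equals $F$ far to the left, and put
\[
a_j(x)=a_0(x)+\sum_{t<js}F''(t)(x-t),\qquad 0\le j\le J.
\]
Call $j$ \emph{rounded} if $t<js\le t'$ for some short gap with ends $t<t'$, and \emph{exact} otherwise. Set $\iota_j=1$ in the first case and $\iota_j=0$ in the second. The indices $0$ and $J$ are exact. The number $\nu$ of rounded indices satisfies
\begin{equation}\label{eq:nu}
\nu\le m,\qquad\nu\le\Gamma/s+\mu .
\end{equation}

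Let $K=\max\{1,\lceil M/m\rceil\}$. For exact $j$, put $\tilde a_j=a_j$. For rounded $j$, obtain $\tilde a_j$ from $a_j$ by rounding its slope to the nearest multiple of $K$, and its value at $js$ to the nearest multiple of $Ks$. Then $a_j-\tilde a_j$ has size at most $K\iota_j$ both at $j$ and at $j-1$. It follows that $\tilde a_{j+1}-\tilde a_j$ has size at most
\[
\kappa_j=M_j+K(\iota_j+\iota_{j+1})
\]
at $j$. Define
\[
\tilde F=a_0+\sum_{j<J}Z_j[\tilde a_{j+1}-\tilde a_j].
\]

\emph{The list.} Fewer than $r$ gaps are not short. The exact indices therefore form at most $r+1$ runs, on each of which $a_j$ is constant. Record $K$, the ends of these runs and their affine functions. Record also the first $\tilde a_j$ of each run of rounded indices. These are $O(r)$ polynomially bounded integers.

If $j$ and $j+1$ are both rounded, then
\[
\tilde a_{j+1}(x)-\tilde a_j(x)=K\bigl(p_j(x-js)+q_js\bigr)
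\]
with integers $|p_j|,|q_j|\le M_j/K+2$. These integers form a sequence of length at most $2m$ and $\ell^1$ norm at most $6m$, so there are $2^{O(m)}$ possibilities. Together, the recorded data determine $\tilde F$. We list the functions given by all such data.

\emph{The error.} Put
\[
e_j=\sum_{t\in I_j}F''(t)\rho_t-Z_j[\tilde a_{j+1}-\tilde a_j]+Z_j[a_j-\tilde a_j]-Z_{j+1}[a_{j+1}-\tilde a_{j+1}].
\]
The last two terms telescope, so $\sum_je_j=F-\tilde F$. Far to the right, the first term equals $a_{j+1}-a_j$, and the four terms cancel. Thus $e_j$ has finite support, and its knots lie in $[js,(j+3)s]$. It vanishes if $\kappa_j=0$. Otherwise~\eqref{eq:Z} gives
\[
\norm{e_j''}^2\le C(\mu_j+\kappa_j+\kappa_j^2/s).
\]
Apply Lemma~\ref{le:bump} to each nonzero $e_j$, translated by $js$ and with $\sigma=3s$. Let $v$ be the sum of the resulting functions. It has the stated support. The supporting boxes have bounded overlap, so
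\[
\norm{Dv}^2\le Cs\sum_j\norm{e_j''}^2\le C\bigl(s\mu+\nu(sK+K^2)\bigr).
\]
If $M\le m$, then $K=1$, and~\eqref{eq:nu} gives $\nu(sK+K^2)\le2\Gamma+2s\mu$. If $M>m$, then $K\le2M/m$, and $\nu(sK+K^2)\le2sM+4M^2/m\le6s\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:cut}]
Translate and, if necessary, exchange the axes so that $Y=[x_1,x_2]\times\{0,1\}$. For $x_1\le x\le x_2$, define
\[
G(x_1)=0,\qquad G(x+1)-G(x)=w(x,1)-w(x,0),\qquad F(x)=w(x,0)-G(x).
\]
Continue both functions affinely to $\Z$. Then
\[
w(x,y)=F(x)+G(x+y)\qquad\text{on }Y .
\]
Moreover $G''$ and $F''$ are the sequences~\eqref{eq:seq}, restricted to $x_1<x\le x_2$ and to $x_1<x<x_2$ respectively. Since $|w|\le n^4$, Lemma~\ref{le:code} applies to translates of $F$ and $G$. It gives $\tilde F,v_F$ and $\tilde G,v_G$. Set
\[
z_0(x,y)=v_F(x,y)+v_G(x+y,y).
\]
Each second difference of the sheared function is a sum of at most four second differences of $v_G$, taken at nearby sites. Hence $z_0$ satisfies the bound in part~3, and it is supported within distance $Cs$ of $Y$. On rows $0$ and $1$,
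\begin{equation}\label{eq:z0}
z_0(x,y)=F(x)+G(x+y)-\tilde F(x)-\tilde G(x+y).
\end{equation}

It remains to make the modification vanish on the left and right sides of $B$. We use a reflection of Hestenes type~\cite{Hest} with integer coefficients. For $\varphi:\Z\to\Z$, let
\[
\mathcal E\varphi(x)=\varphi(x)\quad(x\le0),\qquad
\mathcal E\varphi(x)=3\varphi(-x)-2\varphi(-2x)\quad(x>0).
\]
Direct calculation gives $(\mathcal E\varphi)''(0)=-2\varphi''(-1)$ and, for $x>0$,
\[
(\mathcal E\varphi)''(x)=3\varphi''(-x)-2\bigl[\varphi''(-2x-1)+2\varphi''(-2x)+\varphi''(-2x+1)\bigr].
\]
Likewise, for $x\ge0$ the first difference of $\mathcal E\varphi$ is a fixed combination of first differences of $\varphi$ near $-x$ and $-2x$. So $\mathcal E$ is bounded in the $\ell^2$ norms of the values, of the first differences and of the second differences. Applied row by row, it commutes with vertical differences. Therefore $\norm{D\mathcal Ez_0}\le C\norm{Dz_0}$.

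Let $\mathcal E_1$ be this operator with its origin at column $x_1+1$. Let $\mathcal E_2$ be its mirror image with origin at column $x_2-1$. Put
\[
z=z_0-\mathcal E_1z_0-\mathcal E_2z_0 .
\]
Each subtracted function extends at most $Cs$ columns into $B$. Since $m$ is large, $Cs\le\ell/10$, so neither reaches the opposite side. Hence $z$ vanishes for $x\le x_1+1$ and for $x\ge x_2-1$. It also vanishes on rows farther than $Cs$ from $Y$. This proves parts~1 and~3.

Finally, on $Y$ we have
\[
w-z=\tilde F(x)+\tilde G(x+y)+\mathcal E_1z_0+\mathcal E_2z_0 .
\]
The last two terms involve only the values~\eqref{eq:z0} with $x\le x_1+1$ or $x\ge x_2-1$. As $F$ and $G$ were continued affinely, these values are determined by $\tilde F$, $\tilde G$ and a bounded number of polynomially bounded integers. Listing all possibilities gives $2^{O(m)}n^{O(r)}$ functions, which proves part~2.
\end{proof}

\end{document}
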